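\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\newtheorem{Def}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{On the regularity of affine, step and bounded variation
cocycles over irrational rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\psi(x)=\{x\}-\frac12$ and let $\Psi_{d+1}$ be the cocycle
generated by $(\psi(x),\psi(x+\beta_1),\dots,\psi(x+\beta_d))$ over
the rotation by an irrational $\alpha$. We prove that $\Psi_{d+1}$ is
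regular for all $\beta_1,\dots,\beta_d$ if and only if $d\le2$ or
$\alpha$ has bounded partial quotients. This settles the two cases
left open by Conze and Pi\c{e}kniewska.

Both cases follow from more general results. If $\alpha$ has bounded
partial quotients, every zero mean cocycle of bounded variation with
values in $\R^d$ is regular, and every measurable transfer function
of such a cocycle is in BMO. For arbitrary $\alpha$, we give a
necessary and sufficient condition for a step cocycle to be a
coboundary modulo a closed subgroup of $\R^d$, and we show that zero
mean step cocycles with at most three discontinuities are regular.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\T=\R/\Z$ carry the Lebesgue measure $\mu$, and let
$Tx=x+\alpha$ be an irrational rotation. We say that $\alpha$ is of
\emph{bounded type} if its partial quotients are bounded. Given
$\beta_1,\dots,\beta_d\in[0,1)$, put
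\begin{equation}\label{Psi}
\Psi_{d+1}(x)=(\psi(x),\psi(x+\beta_1),\dots,\psi(x+\beta_d)),
\qquad \psi(x)=\{x\}-\tfrac12 .
\end{equation}

We ask when this cocycle is regular, that is, cohomologous to a
cocycle which takes its values in a closed subgroup and is ergodic
there. The question comes from the work of Lema\'nczyk, Mentzen and
Nakada \cite{LMN} on self-joinings of Rokhlin extensions, where
$\Psi_2$ was treated for $\alpha$ of bounded type. Conze and
Pi\c{e}kniewska \cite{CP} proved that $\Psi_2$ is always regular, that
$\Psi_3$ is regular for $\alpha$ of bounded type, and that $\Psi_4$
can be non-regular for every other $\alpha$. Two cases remained:
$d=2$ with unbounded partial quotients, and $d\ge3$ with bounded ones.
We settle both (Theorem~\ref{main}):
\begin{quote}
\emph{$\Psi_{d+1}$ is regular for all $\beta_1,\dots,\beta_d$ if and
only if $d\le2$ or $\alpha$ is of bounded type.}
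\end{quote}

For $\alpha$ of bounded type, regularity of step cocycles was known
under conditions on the number or on the arithmetic of the
discontinuities \cite{Zh,CP,CL}. It was left open in \cite{CP} even
for $1_{[0,\beta)}-1_{[0,\beta)}(\cdot-\gamma)$. In
Section~\ref{secBV} we show that no condition is needed, and that the
function need not be a step function: all zero mean cocycles of
bounded variation are regular (Corollary~\ref{BVreg}). The proof rests
on a BMO estimate for ergodic sums. It also shows that such a cocycle
is a measurable coboundary only if it is an $L^2$ coboundary. Herman
\cite{He} obtained a conclusion of this kind for lacunary Fourier
series.

In Section~\ref{secstep} the rotation is arbitrary. Oren \cite{Or}
treated the indicator of an interval, and Guenais and Parreau
\cite{GP} solved the multiplicative coboundary equation for step
functions such that no proper subfamily of the jumps has an integer
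sum. Theorem~\ref{crit} gives a coboundary criterion, in the form of
the three series theorem, with no hypothesis on the jumps. From it we
deduce that zero mean step cocycles with three discontinuities are
regular (Corollary~\ref{three}). The number three is optimal: there are
non-regular examples with four discontinuities \cite{Co,CP,CM,CL}.

The reduction of $\Psi_{d+1}$ to a step function and the non-regular
examples are taken from \cite{CP}. The idea of looking at sums of
jumps over clusters of discontinuities also appears there and in
\cite{GP}. Borel--Cantelli arguments have been used before to produce
essential values (see e.g.\ \cite{FL}), and the stopped coupling in
the proof of Theorem~\ref{crit} is a classical device for sums of
independent variables.

\section{Preliminaries}

\subsection{Irrational rotations}\label{secrot}

Let $\alpha=[0;a_1,a_2,\dots]$ have convergents $p_n/q_n$, with
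$q_0=1$. Put $\theta_n=q_n\alpha-p_n$ and $\eta_n=|\theta_n|$, and
write $\|u\|$ for the distance from $u$ to $\Z$. We have
$\eta_{n-1}=a_{n+1}\eta_n+\eta_{n+1}$ and
\begin{equation}\label{cf}
q_{n+2}\ge2q_n,\qquad \frac1{2q_{n+1}}<\eta_n<\frac1{q_{n+1}},\qquad
\frac1{4q_n}<a_{n+1}\eta_n<\frac1{q_n}.
\end{equation}
The points $x+j\alpha$, $0\le j<q_n$, are at mutual distance at least
$\eta_{n-1}$. Hence
\begin{equation}\label{count}
\text{an arc of length $\le t/q_n$ contains at most $2t+1$ of these
points.}
\end{equation}

For a function $\varphi$ on $\T$ with values in an Abelian group,
$\varphi_k$ $(k\in\Z)$ denotes the cocycle it generates, so that
$\varphi_k=\sum_{j=0}^{k-1}\varphi\circ T^j$ for $k\ge0$. Computing
$\varphi_{j+k}$ in two ways gives
\begin{equation}\label{rect}
\varphi_k(T^jx)-\varphi_k(x)=\varphi_j(T^kx)-\varphi_j(x).
\end{equation}
Functions of bounded variation are taken right-continuous, and
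$V(\varphi)$ is the total variation on $\T$. The Denjoy--Koksma
inequality reads $|\varphi_{q_n}-q_n\int\varphi\,d\mu|\le V(\varphi)$.

\medskip
\emph{Ostrowski expansions} (see e.g.\ \cite{Be}). A sequence of
integers $(b_n)_{n\ge0}$ is \emph{admissible} if $0\le b_0<a_1$,
$0\le b_n\le a_{n+1}$, and $b_{n-1}=0$ whenever $b_n=a_{n+1}$. The map
$(b_0,\dots,b_{n-1})\mapsto\sum_{j<n}b_jq_j$ is a bijection from the
admissible words of length $n$ onto $\{0,\dots,q_n-1\}$.

Fix a base point $z\in\T$. Almost every $x$ has a unique expansion
$x=z+\sum_{n\ge0}b_n\theta_n$ with admissible digits $b_n=b_n(x)$. Put
$$k_n(x)=\sum_{j<n}b_jq_j,\qquad
\pi_nx=T^{-k_n(x)}x=z+\sum_{j\ge n}b_j\theta_j .$$
We regard the digits as random variables on $(\T,\mu)$, and use the
following standard facts for $n\ge1$.

\begin{itemize}
\item[(O1)] Let $B_n\ni z$ be the arc with endpoints $z-\theta_{n-1}$
and $z-\theta_n$. The circle is the union of two Rokhlin towers over
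$B_n$, of heights $q_n$ and $q_{n-1}$. The level of $x$ is $k_n(x)$
and its projection to the base is $\pi_nx$. Prescribing
$b_0,\dots,b_{n-1}$ defines an arc of length between $1/(2q_n)$ and
$2/q_n$.
\item[(O2)] Up to a null set, two points are on the same orbit if and
only if their digits agree from some rank on.
\item[(O3)] Given $\pi_nx$, all admissible choices of
$b_0,\dots,b_{n-1}$ are equally likely. Consequently, given the digits
of one parity, those of the other parity are independent. Each such
$b_n$ is then uniform on a set $\{0,\dots,A_n\}$, where
$A_n\le a_{n+1}$ depends only on $b_{n-1}$ and $b_{n+1}$.
\end{itemize}

\begin{Lemma}\label{mix}
Let $m>n\ge1$ and let $v$ be an integrable, scalar or vector valued
function of $(b_j)_{j\ge m}$. Then
$$|\Ex(v\mid b_0,\dots,b_{n-1})-\Ex v|\le\frac{4q_n}{q_{m-1}}\,\Ex|v|.$$
\end{Lemma}

\begin{proof}
Write $v=v'\circ\pi_m$. Let $r(w)\in\{q_m,q_{m-1}\}$ be the height of
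the tower over $w\in B_m$, and let $Z$ be an arc defined by
$b_0,\dots,b_{n-1}$. Then
$$\int_Zv\,d\mu-\mu(Z)\,\Ex v=\int_{B_m}v'(w)
\Big(\sum_{j<r(w)}1_Z(T^jw)-r(w)\mu(Z)\Big)\,dw .$$
By the Denjoy--Koksma inequality the bracket is at most $2$ in
absolute value. Finally $\int_{B_m}|v'|\le\Ex|v|/q_{m-1}$ and
$\mu(Z)\ge1/(2q_n)$.
\end{proof}

\subsection{Essential values and forbidden sets}

Throughout, $G=\R^d/H$ with $H$ a closed subgroup, and $|g|$ is the
Euclidean distance from the coset $g$ to $H$. Let $\varphi:\T\to G$ be
measurable. An element $g\in G$ is an \emph{essential value} of
$\varphi$ if, for each neighborhood $U$ of $g$ and each set $A$ of
positive measure, $\mu(A\cap T^{-k}A\cap[\varphi_k\in U])>0$ for some
$k\in\Z$. Essential values form a closed subgroup $\E(\varphi)$ of
$G$. It does not change when we add to $\varphi$ a \emph{coboundary}
$f\circ T-f$ with $f$ measurable. We recall three facts (\cite{Sc};
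see also \cite[Section 2.2]{CP}).

\begin{itemize}
\item[(E1)] $\varphi$ is regular if and only if its image in
$G/\E(\varphi)$ is a coboundary. If $H'\subset\E(\varphi)$ is a closed
subgroup, the image of $\varphi$ in $G/H'$ has $\E(\varphi)/H'$ as its
group of essential values, and it is regular if and only if $\varphi$
is.
\item[(E2)] If $M$ is a continuous homomorphism, then
$M\E(\varphi)\subset\E(M\varphi)$. If $\varphi$ is regular, so is
$M\varphi$.
\item[(E3)] A cocycle with values in a compact group and with no
non-zero essential value is a coboundary.
\end{itemize}

\begin{Def}
A Borel set $K\subset G$ is \emph{forbidden} for $\varphi$ if every
set of positive measure contains a set $A$ of positive measure such
that $\mu(A\cap T^{-k}A\cap[\varphi_k\in K])=0$ for all $k\in\Z$.
\end{Def}

The next lemma is well known (cf.\ \cite{Sc}).

\begin{Lemma}\label{forb}
A compact set disjoint from $\E(\varphi)$ is forbidden. If $\varphi$
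is a coboundary, then $\{|g|\ge\delta\}$ is forbidden for each
$\delta>0$.
\end{Lemma}

\begin{proof}
Let $g\notin\E(\varphi)$. There are $\varepsilon>0$ and a set $A_0$ of
positive measure such that, almost surely,
$|\varphi_k(x)-g|\ge2\varepsilon$ whenever $x,T^kx\in A_0$. Given $A_1$
of positive measure, choose $j$ with $\mu(A_1\cap T^{-j}A_0)>0$. Take
a subset $A$ of this intersection, of positive measure, on which
$\varphi_j$ oscillates by less than $\varepsilon$. By (\ref{rect}),
$|\varphi_k(x)-g|\ge\varepsilon$ whenever $x,T^kx\in A$. So a
neighborhood of $g$ is forbidden. A finite union of forbidden sets is
forbidden, which gives the first assertion.

If $\varphi=f\circ T-f$, take for $A$ a subset on which $f$ oscillates
by less than $\delta$.
\end{proof}

We shall use the following variant of the criterion of \cite{LPV}, in
which the rigidity times may be random.

\begin{Lemma}\label{coupl}
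Let $K\subset G$ be a Borel set. Suppose that there are random pairs
$(X_N,\ell_N)\in\T\times\Z$ such that, with $Y_N=T^{\ell_N}X_N$,

(i) $\varphi_{\ell_N}(X_N)\in K$ almost surely;

(ii) $\|X_N-Y_N\|\to0$ uniformly as $N\to\infty$;

(iii) the laws of $X_N$ and $Y_N$ have densities which are bounded in
$L^2(\mu)$.

\noindent Then $K$ is not forbidden for $\varphi$.
\end{Lemma}

\begin{proof}
Along a subsequence, both sequences of densities converge weakly in
$L^2$. By (ii) they have the same limit $w$, and $\int w\,d\mu=1$.
Suppose that $K$ is forbidden, and take $A\subset[w>0]$ as in the
definition. By (i) and (iii), $X_N\in A$ implies $Y_N\notin A$ almost
surely. Hence, for every continuous $u\ge0$,
$$\Ex\,(u1_A)(X_N)\le\Ex\,(u1_{A^c})(Y_N)+o(1).$$
In the limit, $\int_Auw\,d\mu\le\int_{A^c}uw\,d\mu$. Letting $u$ tend
boundedly and a.e.\ to $1_A$, we get $\int_Aw\,d\mu=0$, a
contradiction.
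\end{proof}

\subsection{Cocycles taking values in $\R^d$}

For $\varphi:\T\to\R^d$, let $L(\varphi)$ be the linear span of
$\E(\varphi)$.

\begin{Lemma}\label{red}
Let $P:\R^d\to\R^d/L(\varphi)$ be the projection. Then
$\E(P\varphi)=\{0\}$, and $\varphi$ is regular if and only if
$P\varphi$ is a coboundary.
\end{Lemma}

\begin{proof}
The group $Q=L(\varphi)/\E(\varphi)$ is compact, and
$\R^d/\E(\varphi)\cong Q\times(\R^d/L(\varphi))$. The image
$\varphi^*$ of $\varphi$ in this group has second component
$P\varphi$, and $\E(\varphi^*)=\{0\}$ by (E1). Let
$K\subset\R^d/L(\varphi)$ be compact with $0\notin K$. By
Lemma~\ref{forb}, $Q\times K$ is forbidden for $\varphi^*$, so $K$ is
forbidden for $P\varphi$. Thus $\E(P\varphi)=\{0\}$.

If $P\varphi$ is a coboundary, then $\varphi^*$ is cohomologous to a
$Q$-valued cocycle. It is then a coboundary by (E3), and $\varphi$ is
regular by (E1). Conversely, if $\varphi$ is regular, then $\varphi^*$
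is a coboundary, and so is $P\varphi$.
\end{proof}

\section{Cocycles of bounded variation in the bounded type
case}\label{secBV}

In this section $A=\sup_na_n<\infty$, and $\varphi:\T\to\R^d$ has
bounded variation and zero mean. The BMO seminorm of $f$ is the
supremum over arcs $I$ of
$\inf_{y}\mu(I)^{-1}\int_I|f-y|\,d\mu$. By the John--Nirenberg
inequality \cite{JN}, $\|f\|_2\le C_d\|f\|_{\rm BMO}$ when $f$ has
zero mean.

\subsection{Mean oscillation of the ergodic sums}

Let $k=\sum_nb_nq_n$ be the admissible expansion of an integer
$k\ge0$. Its \emph{tails} are the integers
$k^{(m)}=\sum_{n\ge m}b_nq_n$, $m\ge0$. Since
$\sum_{n\ge m}a_{n+1}\eta_n=\eta_{m-1}+\eta_m$ (with $\eta_{-1}=1$),
\begin{equation}\label{tails}
0\le k-k^{(m)}<q_m,\qquad \|k^{(m)}\alpha\|\le2/q_m .
\end{equation}

\begin{Lemma}\label{bmo}
For every $k\ge0$,
$$\|\varphi_k\|_{\rm BMO}\le8V(\varphi)+3(A+1)\max_{m\ge0}
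\|\varphi_{k^{(m)}}\|_1 .$$
\end{Lemma}

\begin{proof}
By (\ref{count}), $q_m$ consecutive images of an arc of length
$\le t/q_m$ cover each point at most $2t+1$ times. Therefore
\begin{equation}\label{osc}
|\varphi_j(x)-\varphi_j(y)|\le(2t+1)V(\varphi)\quad\text{if }
0\le j\le q_m\text{ and }\|x-y\|\le t/q_m .
\end{equation}
Let $I$ be an arc and choose $m$ with $1/q_{m+1}<\mu(I)\le1/q_m$. Put
$k'=k^{(m)}$ and write
$\varphi_k=\varphi_{k'}+\varphi_{k-k'}\circ T^{k'}$. By (\ref{tails})
and (\ref{osc}), the second term oscillates by at most $3V(\varphi)$
on $I$.

For the first term, (\ref{rect}), (\ref{tails}) and (\ref{osc}) give
$$|\varphi_{k'}(T^jx)-\varphi_{k'}(x)|
=|\varphi_j(T^{k'}x)-\varphi_j(x)|\le5V(\varphi),\qquad 0\le j<q_m .$$
Integrate over $I$ and sum over $j$. The arcs $T^jI$ cover each point
at most three times, so
$$q_m\int_I|\varphi_{k'}|\,d\mu\le3\|\varphi_{k'}\|_1
+5V(\varphi)\,q_m\,\mu(I).$$
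It remains to divide by $q_m\mu(I)$, which is at least $1/(A+1)$.
\end{proof}

\subsection{Coboundaries and regularity}

\begin{Th}\label{BVcob}
Let $\alpha$ be of bounded type and let $\varphi:\T\to\R^d$ have
bounded variation and zero mean. The following are equivalent:

(i) $\E(\varphi)=\{0\}$;

(ii) $\varphi=f\circ T-f$ with $f\in{\rm BMO}$;

(iii) $\sum_{m\ne0}|\widehat\varphi(m)|^2/\|m\alpha\|^2<\infty$;

(iv) $\varphi$ is a coboundary.
\end{Th}

\begin{proof}
Condition (iii) says that there is a transfer function in $L^2$. So
(ii)$\Rightarrow$(iii)$\Rightarrow$(iv)$\Rightarrow$(i). Assume (i).
We claim that $\sup_{k\ge0}\|\varphi_k\|_1<\infty$.

Suppose not, and fix $N$. There is $k$ with
$\|\varphi_k\|_1>1+q_N\|\varphi\|_1$, and then
$\|\varphi_{k^{(N)}}\|_1>1$ by (\ref{tails}). Let $m\ge N$ be the
largest index with $\|\varphi_{k^{(m)}}\|_1>1$, and put
$\ell_N=k^{(m)}=b_mq_m+k^{(m+1)}$. By the Denjoy--Koksma inequality,
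$$1<\|\varphi_{\ell_N}\|_1\le1+AV(\varphi).$$
Every other tail $k'$ of $\ell_N$ satisfies $\|\varphi_{k'}\|_1\le1$.
Lemma~\ref{bmo} and the John--Nirenberg inequality now give
$\|\varphi_{\ell_N}\|_2\le C$, with $C\ge1$ independent of $N$.

Put $R=4C^2$ and $K=\{\frac12\le|g|\le R\}$. Then
$$1<\|\varphi_{\ell_N}\|_1\le\tfrac12+R\,\mu[\varphi_{\ell_N}\in K]
+C^2/R,$$
so $\mu[\varphi_{\ell_N}\in K]\ge1/(4R)$. Let $X_N$ be uniform on
$[\varphi_{\ell_N}\in K]$. Since $\|\ell_N\alpha\|\le2/q_N$,
Lemma~\ref{coupl} shows that $K$ is not forbidden. This contradicts
(i) and Lemma~\ref{forb}, and proves the claim.

By Lemma~\ref{bmo}, $(\varphi_k)_{k\ge0}$ is bounded in BMO and in
$L^2$. So are the functions $f_N=-\frac1N\sum_{k=0}^{N-1}\varphi_k$,
which satisfy $f_N\circ T-f_N=\varphi-\varphi_N/N$. Any weak limit
point $f$ of $(f_N)$ in $L^2$ satisfies (ii).
\end{proof}

\begin{Cor}\label{BVreg}
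If $\alpha$ is of bounded type, every zero mean cocycle
$\varphi:\T\to\R^d$ of bounded variation is regular. Moreover,
$$L(\varphi)^\perp=\Big\{u\in\R^d:\ \sum_{m\ne0}
\frac{|u\cdot\widehat\varphi(m)|^2}{\|m\alpha\|^2}<\infty\Big\}.$$
\end{Cor}

\begin{proof}
The cocycle $P\varphi$ of Lemma~\ref{red} has bounded variation, zero
mean and no non-zero essential value. By Theorem~\ref{BVcob} it is a
coboundary, so $\varphi$ is regular. It follows also that
$u\cdot\varphi$ is a coboundary for $u\perp L(\varphi)$. Conversely,
if $u\cdot\varphi$ is a coboundary, then $u\perp L(\varphi)$ by (E2).
Now apply the equivalence of (iii) and (iv) to $u\cdot\varphi$.
\end{proof}

\section{Step cocycles over an arbitrary irrational
rotation}\label{secstep}

Now $\alpha$ is any irrational number, and $\varphi:\T\to G$ is a
right-continuous step function. It is continuous outside
$\{x_1,\dots,x_D\}$, and $\sigma_i$ is its jump at $x_i$. Thus
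$\varphi_k$, $k>0$, is continuous outside the points $x_i-j\alpha$,
$0\le j<k$, each of which contributes $\sigma_i$ to its jump. We
assume throughout that
\begin{equation}\label{bdd}
\sup_n\sup_x|\varphi_{q_n}(x)|<\infty .
\end{equation}
This holds if $G$ is compact. By the Denjoy--Koksma inequality, it
also holds if $\varphi$ is the image of a zero mean step function with
values in $\R^d$.

\subsection{Choice of a base point}

The following lemma is a form of a classical result on lacunary
sequences (cf.\ \cite{Po}). We include the short proof.

\begin{Lemma}\label{base}
There are $z\in\T$ and $\kappa\in(0,\frac12)$ such that
$\|q_n(z-x_i)\|\ge\kappa$ for all $n\ge0$ and $1\le i\le D$.
\end{Lemma}

\begin{proof}
Take an integer $M>4D(2\log_2M+2)$ and put $\kappa=1/(2M^2)$. We build
nested closed intervals $U_j$ of length $M^{-j}$, starting from any
$U_1$. Cut $U_j$ into $M$ equal closed pieces. By (\ref{cf}), at most
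$2\log_2M+2$ indices $n$ satisfy $M^{j-1}\le q_n<M^j$. For such an $n$
and each $i$, the set $\{y:\|q_n(y-x_i)\|<\kappa\}$ consists of open
intervals of length at most $M^{-j-1}$, with centers
$1/q_n>M^{-j}$ apart. At most two of them meet $U_j$, and each meets
at most two pieces. So some piece misses all these sets, and we call
it $U_{j+1}$. The common point of the $U_j$ is the required $z$.
\end{proof}

Fix any $z$ and $\kappa$ as in the lemma, and use $z$ as the base
point in Section~\ref{secrot}. Put
$$I_n=\{w:\|w-z\|\le2/q_n\},\quad c_n=\varphi_{q_n}(z),\quad
m_n=\lfloor\kappa a_{n+1}/4\rfloor,\quad \rho=\kappa^2/16 .$$
Note that $m_n+1\ge\kappa a_{n+1}/4$, and that
$m_n\ge\kappa a_{n+1}/8$ when $m_n\ge1$.

\begin{Lemma}\label{flat}
1) For large $n$, if $w\in I_n$, $|\ell|\le a_{n+1}$ and
$0\le j\le\rho q_n$, then
$\varphi_{\ell q_n}(T^jw)=\varphi_{\ell q_n}(w)$.

2) If $0\le b\le m_n$ and $\|w-z\|\le\max(1,m_n)\,\eta_n$, then
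$\varphi_{bq_n}(w)=bc_n$. In particular this holds for $w\in B_{n+1}$.
\end{Lemma}

\begin{proof}
From $\kappa\le\|q_n(z-x_i)\|\le q_n\|z+j\alpha-x_i\|+|j|\eta_n$ we get
\begin{equation}\label{far}
\|z+j\alpha-x_i\|\ge\frac{\kappa}{2q_n}\quad\text{if }
|j|\le\frac{\kappa q_{n+1}}2 .
\end{equation}

1) For $j\ne0$, the least $n$ allowed in (\ref{far}) satisfies
$q_n<2|j|/\kappa$. Hence $\|z+j\alpha-x_i\|\ge\kappa^2/(4|j|)$. So,
for large $n$, we have $\|z+j\alpha-x_i\|\ge4/q_n$ for all
$0\le j\le\rho q_n$. For these $j$, the function $\varphi_j$ is
therefore constant on the arc of radius $3/q_n$ around $z$. This arc
contains $w$ and $T^{\ell q_n}w$, and we conclude by (\ref{rect}).

2) We may assume $m_n\ge1$, so that $q_n\le\kappa q_{n+1}/4$. By
(\ref{far}), $\varphi_{q_n}=c_n$ on the open arc of radius
$\kappa/(2q_n)$ around $z$. Since $2m_n\eta_n<\kappa/(2q_n)$, this arc
contains $w+j\theta_n$ for $0\le j\le b$.
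\end{proof}

We attach to $\varphi$ the functions
\begin{equation}\label{hn}
h_n(x)=\varphi_{b_n(x)q_n}(\pi_{n+1}x),\qquad n\ge0 .
\end{equation}
Thus $h_n(x)$ is the sum of $\varphi$ along the orbit from
$\pi_{n+1}x$ to $\pi_nx$. It depends only on $(b_j)_{j\ge n}$, and
$\sum_{j<n}h_j(x)=\varphi_{k_n(x)}(\pi_nx)$. By (O2), for a.e.\ $x$
and every $k$,
\begin{equation}\label{tele}
\varphi_k(x)=\sum_{n\ge0}\big(h_n(T^kx)-h_n(x)\big),
\end{equation}
where only finitely many terms are non-zero.

\subsection{A Borel--Cantelli argument}

\begin{Prop}\label{BC}
If $K$ is forbidden for $\varphi$, then
$$\sum_nq_n\max_{|\ell|\le a_{n+1}}
\mu\big(I_n\cap[\varphi_{\ell q_n}\in K]\big)<\infty .$$
\end{Prop}

\begin{proof}
Let $t_n$ be a value of $\ell$ at which the maximum is attained. Put
$$J_n=I_n\cap[\varphi_{t_nq_n}\in K],\qquad s_n=q_n\mu(J_n),\qquad
F_n=\sum_{0\le j<q_n}1_{T^jJ_n}.$$
Then $\int F_n\,d\mu=s_n$, and $F_n\le9$ by (\ref{count}). Again by
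(\ref{count}), $J_n$ is a union of at most $9Da_{n+1}+1$ arcs, so
$V(F_n)\le20Dq_{n+1}$. For $m>n$, the Denjoy--Koksma inequality gives
$$\int F_nF_m\,d\mu=\int_{J_m}\sum_{0\le j<q_m}F_n\circ T^j\,d\mu
\le s_m\Big(s_n+20D\,\frac{q_{n+1}}{q_m}\Big).$$
Also $\sum_{n<m}q_{n+1}\le4q_m$ by (\ref{cf}). Therefore, with
$S=\sum_{n=N}^Ms_n$,
\begin{equation}\label{second}
\int\Big(\sum_{n=N}^MF_n\Big)^2d\mu\le S^2+(9+160D)S .
\end{equation}
The same bound holds if each $J_n$ is replaced by its translate
$T^{t_nq_n}J_n$.

Suppose that $\sum s_n=\infty$. For each large $N$, choose $M$ with
$S\ge1$. Pick $n\in[N,M]$ with probability $s_n/S$, then $w$ uniformly
in $J_n$, and an integer $j$ uniformly in $[0,\rho q_n]$. Put
$X_N=T^jw$, $\ell_N=t_nq_n$ and $Y_N=T^{\ell_N}X_N$.

By Lemma~\ref{flat}, $\varphi_{\ell_N}(X_N)\in K$. By (\ref{cf}),
$\|\ell_N\alpha\|\le1/q_N$. The density of $X_N$ is at most
$(\rho S)^{-1}\sum_{n=N}^MF_n$, which is bounded in $L^2$ by
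(\ref{second}). The density of $Y_N$ is bounded in the same way, using
the translates. This contradicts Lemma~\ref{coupl}.
\end{proof}

\begin{Lemma}\label{shell}
Assume that $\E(\varphi)=\{0\}$. Then

1) $\varepsilon_n:=\max_{0\le b\le m_n}|bc_n|\to0$;

2) $\sum_n\mu[\delta\le|h_n|\le R]<\infty$ whenever
$0<\delta<R<\infty$. If $\varphi$ is a coboundary, this holds also for
$R=\infty$.
\end{Lemma}

\begin{proof}
1) Suppose that $\varepsilon_n>\delta>0$ for infinitely many $n$. For
such an $n$ we have $m_n\ge1$. Let $b\le m_n$ be the least positive
integer with $|bc_n|>\delta$. Then $bc_n$ lies in
$K=\{\delta\le|g|\le\delta+\sup_j|c_j|\}$, which is compact by
(\ref{bdd}), hence forbidden. By Lemma~\ref{flat},
$\varphi_{bq_n}=bc_n$ on a subarc of $I_n$ of length
$2m_n\eta_n\ge\kappa/(16q_n)$. This contradicts Proposition~\ref{BC}.

2) Put $K=\{\delta\le|g|\le R\}$ and
$K'=\{\delta/2\le|g|\le R+\delta\}$. By Lemma~\ref{forb}, $K'$ is
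forbidden in both cases. Take $n$ so large that
$\varepsilon_n<\delta/2$, and write $a=a_{n+1}$. At most $q_n$ points
$x$ have given values of $b_n$ and $\pi_{n+1}x$. So (O1) gives
$$\mu[h_n\in K]\le q_n\sum_{b=0}^a
\mu\big(B_{n+1}\cap[\varphi_{bq_n}\in K]\big).$$
Let $w\in B_{n+1}$ with $\varphi_{bq_n}(w)\in K$, and let
$0\le b'\le m_n$. By Lemma~\ref{flat},
$$\varphi_{(b-b')q_n}(w+b'\theta_n)=\varphi_{bq_n}(w)-b'c_n\in K'.$$
The arcs $B_{n+1}+b'\theta_n$ lie in $I_n$. Their length is less than
$2\eta_n$, so they cover each point at most twice. Averaging over $b'$
and grouping the terms according to $\ell=b-b'$, we obtain
$$\mu[h_n\in K]\le\frac{2q_n}{m_n+1}\sum_{|\ell|\le a}
\mu\big(I_n\cap[\varphi_{\ell q_n}\in K']\big)
\le\frac{24}{\kappa}\,q_n\max_{|\ell|\le a}
\mu\big(I_n\cap[\varphi_{\ell q_n}\in K']\big).$$
The right-hand side is summable by Proposition~\ref{BC}.
\end{proof}

\subsection{A criterion for coboundaries}

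\begin{Th}\label{crit}
Let $\alpha$ be irrational and let $\varphi:\T\to G$ be a step
function satisfying (\ref{bdd}). Define $h_n$ by (\ref{hn}), for any
base point $z$ as in Lemma~\ref{base}. The following are equivalent:

(i) $\varphi$ is a coboundary;

(ii) $\E(\varphi)=\{0\}$ and $\sum_n\mu[|h_n|>R]<\infty$ for some
$R<\infty$;

(iii) $\sum_n\int\min(1,|h_n|^2)\,d\mu<\infty$.
\end{Th}

\begin{proof}
Lemma~\ref{shell} gives (i)$\Rightarrow$(ii). We show
(iii)$\Rightarrow$(i) and (ii)$\Rightarrow$(iii).

\medskip
\emph{Step 1. Reduction to functions of one digit.} Let
$E\subset\R^d$ be the orthogonal complement of the identity component
of $H$. The projection $p:E\to G$ is onto and has discrete kernel, and
each $g\in G$ has a preimage of norm $|g|$. Choose $\delta\in(0,1)$ so
small that $|pv|=|v|$ whenever $|v|\le3\delta$, and that each non-zero
element of the finite set
$$\Sigma=\Big\{\sum_ie_i\sigma_i:\ e_i\in\Z,\ |e_i|\le9\Big\}$$
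has norm at least $2\delta$.

Let $0\le b\le a_{n+1}$. Since $bq_n\le q_{n+1}$ and
$\mu(B_{n+1})\le2/q_{n+1}$, it follows from (\ref{count}) that any two
values of $\varphi_{bq_n}$ on $B_{n+1}$ differ by an element of
$\Sigma$. So at most one of these values has norm less than $\delta$.
If there is one, let $f_n(b)\in E$ be its preimage of norm less than
$\delta$. Otherwise put $f_n(b)=0$. Then
\begin{equation}\label{onedigit}
|f_n|<\delta,\qquad h_n=pf_n(b_n)\ \text{ on }[|h_n|<\delta].
\end{equation}

Each of (ii) and (iii) implies $\sum_n\mu[|h_n|\ge\delta]<\infty$; for
(ii) this follows from Lemma~\ref{shell}. We assume this from now on.
By (\ref{onedigit}), condition (iii) is then equivalent to
\begin{equation}\label{var}
\sum_n\Ex|f_n(b_n)|^2<\infty .
\end{equation}
By the Borel--Cantelli lemma, $u=\sum_n(h_n-pf_n(b_n))$ is a.e.\ a
finite sum. By (\ref{tele}), the cocycle
$\varphi'=\varphi-(u\circ T-u)$ satisfies
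\begin{equation}\label{digit}
\varphi'_k(x)=p\sum_n\big(f_n(b_n(T^kx))-f_n(b_n(x))\big).
\end{equation}

\emph{Step 2. (iii)$\Rightarrow$(i).} Put
$\xi_n=f_n(b_n)-\Ex f_n(b_n)$. For $m\ge n+2$, Lemma~\ref{mix} gives
$$|\Ex(\xi_n\cdot\xi_m)|\le\frac{4q_{n+1}}{q_{m-1}}\,
\|\xi_n\|_2\|\xi_m\|_2 .$$
The ratio decreases geometrically with $m-n$. Hence (\ref{var})
implies that $\sum\xi_n$ converges in $L^2$ to some $\xi$. By
(\ref{digit}), $\varphi'=(p\xi)\circ T-p\xi$.

\medskip
\emph{Step 3. Conditional variances.} In the rest of the proof we
assume (ii), suppose that (\ref{var}) fails, and look for a
contradiction. The series diverges along the set $\mathcal P$ of
positive even integers or along that of odd integers; denote the
chosen set by $\mathcal P$. Let $\G$ be the $\sigma$-algebra generated
by the digits of the other parity. For $n\in\mathcal P$ put
$$v_n=\Ex(|f_n(b_n)|^2\mid\G),\qquad \bar f_n=\Ex(f_n(b_n)\mid\G),
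\qquad \tilde v_n=v_n-|\bar f_n|^2 .$$

By (O3), $v_n$ is a function of $b_{n-1}$ and $b_{n+1}$, and
$0\le v_n\le1$. Lemma~\ref{mix} gives
$\Ex(v_nv_m)\le5\,\Ex v_n\,\Ex v_m$ for $m\ge n+4$. So every partial
sum $S$ of $\sum_{n\in\mathcal P}v_n$ satisfies
$\Ex S^2\le5(\Ex S)^2+3\Ex S$. As $\Ex S\to\infty$, the Paley--Zygmund
inequality shows that the event
$$\Omega=\Big[\sum_{n\in\mathcal P}v_n=\infty\Big]\in\G$$
has positive measure.

We now compare $v_n$ with $\tilde v_n$. For large $n$ we have
$\varepsilon_n<\delta$, and then $pf_n(b)=bc_n$ for $0\le b\le m_n$ by
Lemma~\ref{flat}. If $b<m_n$, the vector $f_n(b)+f_n(1)-f_n(b+1)$ lies
in the kernel of $p$ and has norm less than $3\delta$, so it is zero.
Thus $f_n(b)=bf_n(1)$ for $0\le b\le m_n$.

Given $\G$, the digit $b_n$ is uniform on $\{0,\dots,A_n\}$. Put
$r=\min(A_n,m_n)$, so that $(r+1)/(A_n+1)\ge\kappa/8$. For all vectors
$y,y'$, minimizing over $y$ gives
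$$\frac1{r+1}\sum_{b=0}^r|by-y'|^2\ge
\Big(1-\frac{3r}{2(2r+1)}\Big)|y'|^2\ge\frac14|y'|^2 .$$
With $y=f_n(1)$ and $y'=\bar f_n$ we get
$\tilde v_n\ge\kappa|\bar f_n|^2/32$. Hence
$v_n\le(1+32/\kappa)\tilde v_n$ for large $n$, and
$\sum_{n\in\mathcal P}\tilde v_n=\infty$ on $\Omega$.

\medskip
\emph{Step 4. A stopped coupling.} Let $X$ have law $\mu$ and digits
$(b_n)$. Let $(b'_n)_{n\in\mathcal P}$ be a copy of
$(b_n)_{n\in\mathcal P}$ which is conditionally independent given
$\G$. Fix $N$ and put
$$Z_m=\sum_{n\in\mathcal P,\ N\le n\le m}\big(f_n(b'_n)-f_n(b_n)\big),
\qquad \tau=\inf\{m:|Z_m|\ge\delta\}.$$
Given $\G$, the summands are independent, centered and bounded by
$2\delta$, with second moments $2\tilde v_n$. By optional stopping,
$$\Ex\Big(\sum_{n\in\mathcal P,\ N\le n\le\tau}2\tilde v_n\ \Big|\ \G
\Big)\le9\delta^2 .$$
So, almost surely on $\Omega$, $\tau$ is finite and
$\delta\le|Z_\tau|\le3\delta$.

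Let $Y$ be the point obtained from $X$ by replacing $b_n$ with $b'_n$
for $n\in\mathcal P$, $N\le n\le\tau$. Whether the $n$-th digit is
replaced depends only on the pairs $(b_j,b'_j)$ with $j<n$. Therefore
$X$ and $Y$ have the same law given $\G$. Conditioned on $\Omega$, both
have density at most $1/\mu(\Omega)$.

On $\Omega$ we have $Y=T^\ell X$ for some random integer $\ell$, by
(O2), and $\|X-Y\|\le2/q_N$, by (O1). By (\ref{digit}),
$\varphi'_\ell(X)=pZ_\tau$ lies in $K=\{\delta\le|g|\le3\delta\}$.
Letting $N\to\infty$, Lemma~\ref{coupl} shows that $K$ is not
forbidden for $\varphi'$. Since $\E(\varphi')=\E(\varphi)=\{0\}$, this
contradicts Lemma~\ref{forb}. Hence (ii)$\Rightarrow$(iii).
\end{proof}

\begin{Remark}
Let $\varphi$ be any real step function and $t\in\R$. Apply the
theorem to $\varphi-t$ with $G=\R/\Z$. It shows that
$e^{2\pi i\varphi}=e^{2\pi it}f\circ T/f$ has a measurable solution of
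modulus one if and only if
$$\sum_n\int\|h_n-b_nq_nt\|^2\,d\mu<\infty .$$
The conditions of \cite[Th\'eor\`eme 2]{GP} are stated in terms of the
digits of the discontinuities. They are shown there to be necessary
when no non-empty proper subfamily of the jumps has an integer sum. The
criterion above has no such restriction.
\end{Remark}

\begin{Cor}\label{regcrit}
A zero mean step cocycle $\varphi:\T\to\R^d$ is regular if and only if
$$\sum_n\mu[\dist(h_n,L(\varphi))>R]<\infty\quad\text{for some }
R<\infty .$$
In that case $\E(\varphi)$ is the smallest closed subgroup $H$ of
$\R^d$ such that
\begin{equation}\label{smallest}
\sum_n\int\min\big(1,\dist(h_n,H)^2\big)\,d\mu<\infty .
\end{equation}
\end{Cor}

\begin{proof}
The first assertion follows from Lemma~\ref{red} and
Theorem~\ref{crit} applied to $P\varphi$. Condition (\ref{smallest})
means that $\varphi$ is a coboundary modulo $H$. By (E2) it implies
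$\E(\varphi)\subset H$. By (E1) it holds for $H=\E(\varphi)$ when
$\varphi$ is regular.
\end{proof}

\subsection{Step cocycles with three discontinuities}

The next result should be compared with \cite[Theorem 3.10]{CP}. That
theorem has the same hypothesis on the jumps, but also requires two of
the discontinuities to be well separated along a subsequence of
scales.

\begin{Th}\label{onecluster}
Let $\alpha$ be irrational and let $\varphi:\T\to\R^d$ be a zero mean
step function. Assume that no non-empty proper subfamily of its jumps
$\sigma_1,\dots,\sigma_D$ has sum zero. Then $\varphi$ is a coboundary
or has a non-zero essential value.
\end{Th}

\begin{proof}
Assume that $\E(\varphi)=\{0\}$. We check condition (ii) of
Theorem~\ref{crit}. If $m_n=0$, then $a_{n+1}<4/\kappa$, and so
$|h_n|\le4V(\varphi)/\kappa$ by the Denjoy--Koksma inequality. From
now on we consider only large $n$ with $m_n\ge1$. For these,
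Lemma~\ref{shell} gives
\begin{equation}\label{slope}
a_{n+1}|c_n|\le8\varepsilon_n/\kappa\le1,\qquad c_n\to0 .
\end{equation}

By (\ref{count}), $\varphi_{q_n}-c_n$ takes its values on $I_n$ in the
finite set $\Sigma$ defined above. Since $c_n\to0$, the values of
$\varphi_{q_n}$ on $I_n$ other than $c_n$ lie in a fixed compact set
$K$ with $0\notin K$. As $B_n\subset I_n$, (O1) gives
$$\mu[\varphi_{q_n}\circ\pi_n\ne c_n]\le
q_n\,\mu\big(I_n\cap[\varphi_{q_n}\in K]\big),$$
which is summable by Proposition~\ref{BC}. It is therefore enough to
prove that
\begin{equation}\label{goal}
\varphi_{q_n}(\pi_nx)=c_n\quad\Longrightarrow\quad
|h_n(x)|\le2V(\varphi)+1 .
\end{equation}

Put $a=a_{n+1}$, $b=b_n(x)$, $w=\pi_{n+1}x$, and
$g_j=\varphi_{q_n}(w+j\theta_n)$ for $0\le j\le a$. Then
$h_n(x)=\sum_{j<b}g_j$ and $g_b=\varphi_{q_n}(\pi_nx)$. Also $g_0=c_n$
by Lemma~\ref{flat}.

The arc from $w$ to $w+a\theta_n$ has length $a\eta_n<\eta_{n-1}$. For
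each $i$ it therefore contains at most one of the points
$x_i-s\alpha$, $0\le s<q_n$. It follows that
$$g_j-c_n=\pm\sum_{i\in C_j}\sigma_i,\qquad
\emptyset=C_0\subset C_1\subset\dots\subset C_a\subset\{1,\dots,D\}.$$
The sum of all the jumps is zero. So, by hypothesis, $g_j=c_n$ exactly
when $C_j$ is empty or full.

Suppose that $g_b=c_n$. If $C_b$ is empty, then $g_j=c_n$ for
$j\le b$, and $h_n(x)=bc_n$. If $C_b$ is full, then $g_j=c_n$ for
$j\ge b$, and
$$h_n(x)=\varphi_{aq_n}(w)-(a-b)c_n .$$
Since $aq_n=q_{n+1}-q_{n-1}$, the Denjoy--Koksma inequality gives
$|\varphi_{aq_n}|\le2V(\varphi)$. In both cases (\ref{goal}) follows
from (\ref{slope}).
\end{proof}

In particular, a real valued cocycle satisfying the hypothesis of
Theorem~\ref{onecluster} is regular, by Lemma~\ref{red}.

\begin{Cor}\label{three}
Over every irrational rotation, each zero mean step cocycle
$\varphi:\T\to\R^d$ with at most three discontinuities is regular.
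\end{Cor}

\begin{proof}
Consider the cocycle $P\varphi$ of Lemma~\ref{red}. Either it is zero,
or it has two or three non-zero jumps whose sum is zero. In the latter
case the sum over a non-empty proper subfamily is, up to sign, one of
the jumps, so it is non-zero. Since $\E(P\varphi)=\{0\}$,
Theorem~\ref{onecluster} shows that $P\varphi$ is a coboundary. Hence
$\varphi$ is regular.
\end{proof}

\section{Application to affine cocycles}

\subsection{Regularity of $\Psi_{d+1}$}

We use two results of \cite{CP}.

\begin{itemize}
\item[(A)] \cite[Proposition 4.1]{CP} For all $\alpha$ and
$\beta_1,\dots,\beta_d$, the group $\E(\Psi_{d+1})$ contains the
diagonal $\{(t,\dots,t):t\in\R\}$.
\item[(B)] \cite[Theorem 3.15]{CP} (see also \cite{Co,CM}) If $\alpha$
is not of bounded type, there is $\beta$ such that
$1_{[0,\beta)}-1_{[0,\beta)}(\cdot+\gamma)$ is non-regular for a.e.\
$\gamma$.
\end{itemize}

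\begin{Th}\label{main}
Let $\alpha$ be irrational and $d\ge1$. The cocycle $\Psi_{d+1}$ is
regular for every $(\beta_1,\dots,\beta_d)$ if and only if $d\le2$ or
$\alpha$ is of bounded type.
\end{Th}

\begin{proof}
If $\alpha$ is of bounded type, apply Corollary~\ref{BVreg}.

Let $\alpha$ be arbitrary. By (A) and (E1), $\Psi_{d+1}$ is regular if
and only if its image modulo the diagonal is regular. This image is
the zero mean step function
$$\Phi(x)=\big(\psi(x+\beta_j)-\psi(x)\big)_{1\le j\le d}
=\big(\beta_j-1_{[1-\beta_j,1)}(x)\big)_{1\le j\le d}.$$
It has at most $d+1$ discontinuities. For $d\le2$ it is regular by
Corollary~\ref{three}.

Finally, let $d\ge3$ and let $\alpha$ not be of bounded type. We argue
as in \cite{CP}. We have $1_{[0,\beta)}(x)-\beta=\psi(x-\beta)-\psi(x)$.
So the function in (B) is a linear image of $\Psi_{d+1}$ when
$(\beta_1,\beta_2,\beta_3)=(-\beta,\gamma,\gamma-\beta)$ modulo $1$.
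By (E2), $\Psi_{d+1}$ is not regular for these parameters.
\end{proof}

Corollary~\ref{BVreg} and (B) also characterize bounded type.

\begin{Cor}
An irrational $\alpha$ is of bounded type if and only if every zero
mean real cocycle of bounded variation over $T$ is regular.
\end{Cor}

\subsection{Two questions on scalar cocycles}

The first question, asked in \cite[Section 3.4]{CP}, concerns
$1_{[0,\beta)}-1_{[0,\beta)}(\cdot-\gamma)$ for $\alpha$ of bounded
type. By Corollary~\ref{BVreg} this cocycle is regular for all $\beta$
and $\gamma$. By Theorem~\ref{BVcob} it has a non-zero essential value
if and only if
$$\sum_{m\ge1}\frac{\|m\beta\|^2\,\|m\gamma\|^2}{m^2\,\|m\alpha\|^2}
=\infty .$$
This series appears in \cite{CM}, where its convergence is the
condition for a transfer function in $L^2$.

The second question, asked in \cite[Section 3.5]{CP}, is whether
$\ell1_{[0,\beta)}-1_{[0,\ell\beta)}$ is regular for certain $\beta$
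when $\alpha$ is not of bounded type. Here $\ell$ is a positive integer
and $\ell\beta<1$. This function has at most three discontinuities, so
it is regular for all $\alpha$ and $\beta$ by Corollary~\ref{three}.

\begin{Remark}
When $d\le2$ or $\alpha$ is of bounded type, Corollary~\ref{regcrit}
applied to $\Phi$ determines $\E(\Psi_{d+1})$ for every choice of the
parameters. When $d\ge3$ and $\alpha$ is not of bounded type, it still
gives a necessary and sufficient condition for regularity at given
parameters. That condition involves the subspace $L(\Phi)$, for which
we do not have a closed formula in this range.
\end{Remark}

\end{document}
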